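\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{hypH}{Hypothesis H}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bM}{\mathbf{M}}

\title{Uniform asymptotic expansions for the Whittaker functions
$M_{\kappa,\mu}(z)$ and $W_{\kappa,\mu}(z)$ for all large complex parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Whittaker functions $M_{\kappa,\mu}(z)$, $W_{\kappa,\mu}(z)$ and $W_{-\kappa,\mu}(ze^{\pm\pi i})$ are expanded to all orders in terms of parabolic cylinder functions. One expansion serves for every ratio $\kappa/\mu$, bounded or not, and for a full turn of $\arg z$, including the turning points, which may coalesce. Up to changes of sign, the complex parameters are arbitrary. The remainder of order $n$ is at most $C^{n+1}n!\,\rho^{-n}$, where $C$ is absolute and $\rho=\min\{|\mu|+|\kappa z|^{1/2}+|z|,\,|\kappa|+|\mu|\}$, and the scale $\rho$ is shown to be exact. A Bessel function expansion covers the region where $\rho$ is much smaller than $|\kappa|+|\mu|$. Together they give exponentially accurate expansions as $|\kappa|+|\mu|\to\infty$, uniformly for all complex $\kappa$, $\mu$ and $z$.
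\end{abstract}

\section{Introduction}

This paper gives asymptotic expansions for the Whittaker functions as $|\kappa|+|\mu|\to\infty$, with no restriction on the ratio of the parameters, on their arguments, or on $z$. Throughout, $\delta\in(0,\frac12\pi]$ is fixed.

The functions $M_{\kappa,\mu}(z)$ and $W_{\kappa,\mu}(z)$ are the solutions of
\begin{equation}\label{whit}
\frac{d^2w}{dz^2}=\left(\frac14-\frac{\kappa}{z}+\frac{\mu^2-\frac14}{z^2}\right)w
\end{equation}
for which $z^{-\mu-1/2}M_{\kappa,\mu}(z)$ is entire and equal to $1$ at the origin, and
\begin{equation}\label{Winf}
W_{\kappa,\mu}(z)\sim z^{\kappa}e^{-z/2}\qquad(z\to\infty,\ |\arg z|<\tfrac32\pi).
\end{equation}
We write $\bM_{\kappa,\mu}=M_{\kappa,\mu}/\Gamma(1+2\mu)$ and
\[
p=\mu+\kappa,\qquad q=\mu-\kappa .
\]
Two further solutions are $W_{-\kappa,\mu}(ze^{\pm\pi i})$, and \cite[Eq.~13.14.32]{DLMF}
\begin{equation}\label{Wconn}
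\bM_{\kappa,\mu}(z)=\mp\frac{ie^{\mp q\pi i}}{\Gamma(p+\frac12)}W_{\kappa,\mu}(z)
+\frac{e^{\pm\kappa\pi i}}{\Gamma(q+\frac12)}W_{-\kappa,\mu}(ze^{\pm\pi i}).
\end{equation}
Our main approximant is the parabolic cylinder function $U(q,\zeta)$. It solves Weber's equation $d^2V/d\zeta^2=(\frac14\zeta^2+q)V$, and \cite[Eqs.~12.9.1 and 12.2.19]{DLMF}
\begin{gather}
U(q,\zeta)\sim\zeta^{-q-1/2}e^{-\zeta^2/4}\qquad(\zeta\to\infty,\ |\arg\zeta|<\tfrac34\pi),\label{Uinf}\\
U(q,-\zeta)=\mp ie^{\mp q\pi i}U(q,\zeta)+\frac{\sqrt{2\pi}\,e^{\pm(1-2q)\pi i/4}}{\Gamma(q+\frac12)}U(-q,\pm i\zeta).\label{Uconn}
\end{gather}
The relations \eqref{Winf} and \eqref{Uinf} are uniform in closed subsectors and may be differentiated.

Dunster \cite{D21} obtained Liouville-Green (LG) and Airy function expansions, for complex $z$, when $\mu\to+\infty$ and $\kappa$ is real with $|\kappa|\le(1-\delta)\mu$. The case $\kappa\to+\infty$, $0\le\mu\le(1-\delta)\kappa$ was treated with Bessel and Airy functions in \cite{D89}, and recently in a simpler form in \cite{D26}. These results exclude values of $\kappa/\mu$ near $1$, where the two turning points coalesce. Olver \cite{O80} covered $-(1-\delta)\mu\le\kappa\le\mu/\delta$ with parabolic cylinder functions, but with one term only and with real or imaginary variables. A general theory of expansions at two real coalescing turning points, with the second parameter in a compact interval, is given in \cite{D25}; its application to \eqref{whit} is announced in \cite{D26}. For nonreal parameters there are results for imaginary $\mu$ \cite{D03}, for fixed $\mu$ and bounded $z$ \cite{V}, and for Laguerre polynomials whose parameter and degree have a fixed limiting ratio \cite{AMMT}.

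We remove these restrictions. Put
\begin{equation}\label{rho}
\sigma=|\mu|+|\kappa z|^{1/2}+|z|,\qquad \rho=\min\{\sigma,\ |\kappa|+|\mu|\}.
\end{equation}
Our main result, Theorem~\ref{main}, is a single parabolic cylinder function expansion whose remainder of order $n$ is at most $C^{n+1}n!\,\rho^{-n}$. Since $\rho\ge|\mu|$, it holds as $\mu\to\infty$ uniformly in $\kappa$ and $z$. It also holds for bounded $\mu$ when $\kappa$ and $\kappa z$ are large. Theorem~\ref{sharp} shows that $\rho$ cannot be replaced by anything of larger order. The only region in which $\rho$ is small compared with $|\kappa|+|\mu|$ is covered by Bessel functions in Theorem~\ref{bessel}. We do not evaluate $C$, although we show how to obtain computable bounds.

The changes of variable are those of Olver \cite{O75} and of Boyd and Dunster \cite{BD}. The idea of expressing the coefficient functions by LG expansions on a contour, and recovering them inside it, comes from \cite{DGS,D25}. We take the contour to be a pair of rays and use the Phragm\'en--Lindel\"of principle, so that no classification of Stokes curves is needed. The Liouville variable is constructed in the whole sector by a gluing argument, combined with the completeness argument of MacLane and Voss (see \cite[\S\S8, 9]{Os}). We also use Hille's Green transform \cite[Chap.~11]{H} and the classical device of Cauchy estimates on shrinking domains.

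Section~\ref{sec2} constructs the Liouville variable, and Section~\ref{sec3} obtains LG expansions on the two rays. The parabolic cylinder and Bessel function expansions follow in Sections~\ref{sec4} and~\ref{sec5}. The letters $c$ and $C$ denote positive constants that depend only on $\delta$ and may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\section{The Liouville transformation}\label{sec2}

Let $x=\ln z$ and $t=\Re x$, and let primes denote $d/dx$. Then $v=z^{-1/2}w$ satisfies
\begin{equation}\label{Q}
v''=Qv,\qquad Q=\mu^2-\kappa z+\tfrac14z^2 .
\end{equation}
Write $\mu=|\mu|e^{i\alpha}$ and $\kappa=|\kappa|e^{i\beta}$, the argument of $0$ being arbitrary. We work in the sector
\[
S=\{z:\ |\arg z-\phi|\le\pi\},
\]
regarded as a strip in the $x$ plane with boundary lines $\Gamma_\pm:\ \Im x=\phi\pm\pi$. On these lines the three terms of $Q$ have arguments $2\alpha$, $\beta+\phi$ and $2\phi$.

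\begin{hypH}
We have $|2\alpha|\le\pi$, $|\beta+\phi|\le\pi-\delta$ and $|2\phi|\le\pi-\delta$, and any two of $2\alpha$, $\beta+\phi$, $2\phi$ differ by at most $\pi-\delta$.
\end{hypH}

For $\kappa,\mu\ge0$ this holds with $\phi=0$, and $S$ is the principal branch. In general it involves no loss. Equation \eqref{whit} is unchanged by $\mu\to-\mu$ and by $(\kappa,z)\to(-\kappa,-z)$, so we may arrange that $|\alpha|\le\frac12\pi$ and that $b=\beta-\frac12\alpha$ satisfies $|b|\le\frac12\pi$. With
\begin{equation}\label{phi}
\phi=\tfrac13(2\alpha-\beta)
\end{equation}
the three angles are $2\alpha$ and $\alpha\pm\frac23b$, so H holds with $\delta=\frac16\pi$. Other sheets are reached by the continuation formulas of \cite[\S13.14(ii)]{DLMF}.

Hypothesis H implies $|\beta-\alpha|\le\pi-\delta$ and $|\beta|\le\pi-\delta$. Hence
\begin{equation}\label{p}
|p|\asymp|\kappa|+|\mu|,\qquad|\arg p|\le\pi-\delta .
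\end{equation}
We assume H, and also $\mu\ne0$ until the last step of the proof of Theorem~\ref{main}.

Let $\epsilon=\delta/24$, and define the collars $N_\pm(k)=\{x:|\Im x-\phi\mp\pi|\le k\epsilon\}$. In $N_\pm(3)$ the arguments of the three terms of $Q$ lie in a fixed interval $I\subset[-\pi,\pi]$ of length at most $\pi-\frac12\delta$. Those of the last two terms are at most $\pi-\frac34\delta$ in modulus. So $Q$ has a square root $y$ there with $2\arg y\in I$, and
\begin{equation}\label{y}
|y|\asymp\sigma,\qquad\Re y>0,\qquad\Re(e^{-i\alpha}y)\ge c\sigma,\qquad \Re y\ge c\sigma\ \text{ if }\sigma\ge C|\mu| .
\end{equation}
Put $Y=-y$. This root continues analytically across both ends of the strip, with $Y\to-\mu$ as $z\to0$ and $Y=\frac12z-\kappa+O(1/z)$ as $z\to\infty$. The two zeros of $Q$ in $S$ lie between the collars.

Let $L_\pm$ be the lines $\Im x=\phi\pm(\pi-2\epsilon)$, and let $S_0$ be the closed strip between them. Define $t_0$ by $\sigma=\frac32|\mu|$ at $t=t_0$. In $N_\pm(3)$ put
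\[
\xi=\int Y\,dx,\qquad\text{with $\xi=0$ at the point of $L_\pm$ where $t=t_0$.}
\]
By the third inequality in \eqref{y}, $\xi$ is univalent in each collar, and $\xi(L_\pm)$ is a Lipschitz graph over the line $e^{i\alpha}\mathbb R$. Let $P_\pm$ be the closed region of the $\xi$ plane that is bounded by this graph and contains $\xi(N_\pm(2))$. Since $\Re\xi$ decreases strictly along $L_+$, the region $P_+$ lies below its boundary. Thus it contains the downward vertical ray from each of its points, and we may take $\frac12\pi<\arg\xi<\frac52\pi$ in it. Complex conjugation preserves H and exchanges the upper and lower objects, so we give details for the upper ones only.

\begin{lemma}\label{map}
There is an analytic univalent function $\zeta$ in the strip $|\Im x-\phi|<\pi+2\epsilon$ with
\begin{equation}\label{zeta}
(\tfrac14\zeta^2+q)\,\zeta'^2=Q,\qquad\zeta\sim(2z)^{1/2}\quad(z\to\infty).
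\end{equation}
It extends from the upper collar to an analytic function of $\xi$ in $P_+$. There $\hat Y=d\xi/d\zeta$ satisfies $\hat Y^2=\frac14\zeta^2+q$, and $\hat Y\sim\frac12\zeta\sim\xi^{1/2}$ as $\xi\to\infty$.
\end{lemma}

\begin{proof}
Attach $P_\pm$ to $S_0$ along $L_\pm$, identifying $x$ with $\xi(x)$. This gives a simply connected Riemann surface $X$ containing the strip of the lemma. It carries an analytic quadratic differential $\Omega$, equal to $Q\,dx^2$ on $S_0$ and to $d\xi^2$ on $P_\pm$, with two zeros counted with multiplicity. We measure lengths by $|\Omega|^{1/2}$.

A path starting at a point of $L_\pm$ needs length at least $c\sigma\ge c|\mu|$ to leave the disc of radius $\epsilon$ about that point. So a path of finite length eventually stays in one such disc or in one of the three pieces. In each case it stays in a compact set, because $|Q|$ is bounded below at both ends of $S_0$. Hence every divergent path in $X$ has infinite length.

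By the uniformization theorem, $X$ is the unit disc or the plane, with a coordinate $\zeta$ in which $\Omega=(\zeta-\zeta_1)(\zeta-\zeta_2)e^{2h(\zeta)}d\zeta^2$. Divergent paths therefore also have infinite length in the metric $|dF|$, where $F(\zeta)=\int_0^\zeta\tau e^{h(\tau)}d\tau$. Near $w=0$ there is an analytic $f$ with $f(0)=0$ and $F(f(w))=w^2$. Continue $f$ along a ray. The image of a bounded segment has finite $|dF|$-length, so it has a limit point in $X$. At that point $F\ne0$, hence $dF\ne0$, and the continuation proceeds. Thus $f$ is entire. It takes no value more than twice, so it is a polynomial. It follows that $X=\mathbb C$, that $F=O(\zeta^2)$, and that $h$ is constant. After an affine change of coordinate, $\Omega=(\frac14\zeta^2+q_1)d\zeta^2$ for some $q_1$.

The form $Y\,dx=d\xi$ is single-valued on $X$ outside a rectangle in $S_0$, and its square is $\Omega$. So it equals $\hat Y d\zeta$ with $\hat Y\sim\pm\frac12\zeta$. Replacing $\zeta$ by $i\zeta$ if necessary, we get the upper sign. Integrate this form round a long rectangle with horizontal sides on $\Gamma_\pm$. These sides cancel, and the vertical sides give $2\pi i(\mu-\kappa)$. Hence $q_1=q$.

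Finally, $d(\frac14\zeta^2)=\{1+o(1)\}d\xi$ at infinity. Integration gives $\zeta^2\sim2z$ at the right end of the strip and $\zeta^2\sim4\xi$ in $P_+$. Choose the sign of $\zeta$ as in \eqref{zeta}. At the right end of the upper collar we have $\xi\sim\frac12z$ and $\frac12\pi<\arg z<\frac32\pi$, so $\zeta\sim2\xi^{1/2}$ in $P_+$ by continuity.
\end{proof}

Integrating $\hat Yd\zeta=Y\,dx$ for large $z$ gives
\begin{multline}\label{explicit}
\tfrac12\zeta\hat Y+q\ln(\hat Y+\tfrac12\zeta)
=Y-\kappa\ln(Y+\tfrac12z-\kappa)\\
+\mu\ln\frac{2\mu Y+\kappa z-2\mu^2}{pz}+\tfrac12p\ln p+\gamma ,
\end{multline}
where $\gamma$ is a constant. The first three logarithms are $\ln\zeta+o(1)$, $\ln z+o(1)$ and $o(1)$, and $\ln p$ is principal. In particular
\begin{equation}\label{zinf}
\tfrac14\zeta^2+q\ln\zeta=\tfrac12z-\kappa\ln z+\tfrac12p(\ln p-1)+\gamma+o(1).
\end{equation}
We shall prove in Section~\ref{sec4} that $\gamma=0$.

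The following functions enter the LG expansions of the two equations:
\[
\psi=\frac{4QQ''-5Q'^2}{16Q^3},\qquad\chi=\frac{Q'}{4Y^3},\qquad
\hat\psi=\frac{8q-3\zeta^2}{64\hat Y^6},\qquad\hat\chi=\frac{\zeta}{8\hat Y^3}.
\]
To estimate them, put $D=\sigma+|\mu|\max(t_0-t,0)$.

\begin{lemma}\label{est}
In $P_+$ we have $|\hat\psi|^{1/2}+|\hat\chi|\le C/(|\mu|+|\xi|)$. In $N_+(2)$,
\begin{equation}\label{D}
|\psi|^{1/2}+|\chi|+|\hat\psi|^{1/2}+|\hat\chi|\le\frac CD,\qquad
\int_t^\infty\frac{\sigma}{D^2}\,dt\le\frac C\sigma,\qquad|\mu|+|\Re\xi|\ge c\sigma .
\end{equation}
\end{lemma}

\begin{proof}
For $t\ge t_0$ we have $\frac16\sigma\le d\sigma/dt\le\sigma$. For $t\le t_0$ we have $0\le\sigma-|\mu|\le\frac12|\mu|e^{(t-t_0)/2}$. These facts give the second inequality in \eqref{D}. Since $|Q'|+|Q''|\le C(\sigma-|\mu|)^2$, they also give the bounds for $\psi$ and $\chi$. Integrate $Y$ vertically at $t_0$ and then horizontally, and use \eqref{y}. This gives
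\begin{equation}\label{xiD}
|\mu|+|\xi|\asymp|\mu|+\Bigl|\int_{t_0}^t\sigma\,dt\Bigr|\asymp D\qquad\text{in }N_+(2).
\end{equation}
The last inequality in \eqref{D} is trivial if $\sigma\le C|\mu|$. Otherwise it follows by the same integration, since $\Re y>0$ everywhere and $\Re y\ge c\sigma$ on $[t-1,t]$.

Let $\ell$ denote the distance in $X$ to the zeros of $\Omega$. We saw above that $\ell\ge c\sigma$ on $L_+$. Extend $t$ from $S_0$ to a continuous function $\tilde t$ on $X$ that is constant in $P_\pm$ on lines perpendicular to $e^{i\alpha}$. Where $\tilde t\le t_0$, it changes by at most $C/|\mu|$ per unit length. In $P_\pm$ this follows from \eqref{y}, and in $S_0$ from $|Q|\ge\frac34|\mu|^2$. The zeros have $\tilde t>t_0$, so $\ell\ge c|\mu|(t_0-t)$ on $L_+$. Hence $\ell\ge c(|\mu|+|\xi|)$ on $L_+$, by \eqref{xiD}. A path from $P_+$ to a zero must meet $L_+$, so by the triangle inequality the same bound holds throughout $P_+$.

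Let $r$ be the Euclidean distance from $\zeta$ to the nearer zero of $\hat Q=\frac14\zeta^2+q$. On the segment to that zero, $|\hat Y|$ is at most $\sqrt2$ times its initial value, so $\ell\le\sqrt2\,r|\hat Y|$. The functions $\hat\psi,\hat\chi$ are formed from $\hat Q$ and its $\zeta$-derivatives as $\psi,\chi$ are formed from $Q$. Since $|d^k\hat Q/d\zeta^k|\le2|\hat Q|r^{-k}$ for $k=1,2$, we get $|\hat\psi|^{1/2}+|\hat\chi|\le C/(r|\hat Y|)\le C/\ell$. Together with \eqref{xiD}, this completes the proof.
\end{proof}

\section{Liouville-Green expansions}\label{sec3}

Let dots denote $d/d\xi$. In $N_+(2)$ define amplitudes $a^\pm$ and $\hat a^\pm$ by
\begin{equation}\label{amp}
\begin{aligned}
W_{-\kappa,\mu}(ze^{-\pi i})&\propto(z/Y)^{1/2}e^{\xi}a^+,&\qquad U(-q,-i\zeta)&\propto\hat Y^{-1/2}e^{\xi}\hat a^+,\\
\bM_{\kappa,\mu}(z)&\propto(z/Y)^{1/2}e^{-\xi}a^-,& U(q,-\zeta)&\propto\hat Y^{-1/2}e^{-\xi}\hat a^-.
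\end{aligned}
\end{equation}
The constants of proportionality are chosen so that each amplitude tends to $1$ as $t\to+\infty$; its derivative then tends to $0$. This is possible by \eqref{Winf}--\eqref{Uinf}, because $1/\Gamma(p+\frac12)\ne0$. In the lower collar we use $W_{-\kappa,\mu}(ze^{\pi i})$ and $U(-q,i\zeta)$ in the first line. The amplitudes satisfy
\begin{equation}\label{ampeq}
\ddot a^\pm\pm2\dot a^\pm=\psi a^\pm,
\end{equation}
and likewise with hats. We also put
\[
\hat b^\pm=\hat a^\pm\pm(d\hat a^\pm/d\xi-\hat\chi\hat a^\pm),
\]
so that the $\xi$-derivative of $\hat Y^{-1/2}e^{\pm\xi}\hat a^\pm$ is $\pm\hat Y^{-1/2}e^{\pm\xi}\hat b^\pm$. The Wronskians are constant, and letting $t\to+\infty$ gives
\begin{equation}\label{wr}
a^+(2a^--\dot a^-)+\dot a^+a^-=2,\qquad\hat a^+\hat b^-+\hat a^-\hat b^+=2 .
\end{equation}

We recall the basic LG bound \cite[Chap.~6, \S11]{O97}. Suppose a solution of \eqref{ampeq} has $a^\pm\to1$ and $\dot a^\pm\to0$ at the infinite initial end of a path along which $\pm\Re\xi$ is nondecreasing. Then the Volterra equation with kernel $\pm\frac12(1-e^{\mp2(\xi-\tau)})\psi(\tau)$ and Gronwall's inequality give
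\begin{equation}\label{volt}
|a^\pm-1|,\ |\dot a^\pm|\le\exp\Bigl(\int|\psi\,d\xi|\Bigr)-1 .
\end{equation}

\begin{lemma}\label{bdd}
At the points of $N_\pm(2)$ where $\sigma\ge C$, the four amplitudes and their $\xi$-derivatives are bounded by a constant depending only on $\delta$.
\end{lemma}

\begin{proof}
For $a^+$, apply \eqref{volt} on the horizontal line from $t=+\infty$. By \eqref{D}, both $a^+-1$ and $\dot a^+$ are $O(1/\sigma)$.

For $\hat a^\pm$, use the downward vertical ray from $\xi$ in $P_+$. On it $\Re\xi$ is constant and $\arg\zeta\to\frac34\pi$. Now \eqref{Uinf} applies to both $U(-q,-i\zeta)$ and $U(q,-\zeta)$ throughout $\frac14\pi<\arg\zeta<\frac54\pi$. So both amplitudes tend to $1$, and their derivatives to $0$, along this ray too. By Lemma~\ref{est} the integral in \eqref{volt} is at most $C/(|\mu|+|\Re\xi|)\le C/\sigma$.

For $a^-$ we cannot integrate from $z=0$, since $\mu$ may be small. Let $v=z^{-1/2}M_{\kappa,\mu}(z)$. Along a horizontal line of the collar,
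\[
\frac{d}{dt}(v'\bar v)=|v'|^2+Q|v|^2 .
\]
Let $\mathcal C$ be the closed convex cone generated by the directions in $I\cup\{0\}$. Its opening is at most $\pi$, and it contains the right side of this identity. As $t\to-\infty$, $v'\bar v$ tends to $0$ or to a positive multiple of $\mu\in\mathcal C$. Hence $v'\bar v\in\mathcal C$.

The angle between $-y$ and $\mathcal C$ is at least $\frac14\delta$. Indeed, if $I=[\theta_1,\theta_2]$, the angles on the two sides are at least $\pi+\frac12\theta_1-\max(\theta_2,0)$ and $\pi-\frac12\theta_2+\min(\theta_1,0)$, and each is at least $\frac12(\pi-\theta_2+\theta_1)$. Therefore
\[
|v'+yv|\ge c\,(|v'|+|yv|).
\]
In terms of the amplitude this reads
\[
|\dot a^--(2+\chi)a^-|\ge c\,(|\dot a^--(1+\chi)a^-|+|a^-|).
\]
As $\chi=O(1/\sigma)$, for large $\sigma$ we obtain $|a^-|+|\dot a^-|\le C|2a^--\dot a^-|$. The first identity in \eqref{wr} and the estimates for $a^+$ now bound $a^-$ and $\dot a^-$.
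\end{proof}

Boundedness in a collar is enough to give complete expansions. Define
\[
Tf=-\tfrac12\dot f+\tfrac12\int_\infty^\xi\psi f\,d\xi,
\]
and define $\hat T$ in the same way with $\hat\psi$. The LG coefficients are
\begin{equation}\label{coef}
a_s=T^s1,\qquad\hat a_s=\hat T^s1,\qquad\hat b_0=1,\qquad
\hat b_{s+1}=\hat a_{s+1}+d\hat a_s/d\xi-\hat\chi\hat a_s .
\end{equation}
They are analytic at $z=\infty$ or $\zeta=\infty$, and are continued from there along the collars. The first ones are
\begin{equation}\label{a1}
\begin{aligned}
a_1&=\frac{\kappa z^3+6(\mu^2-2\kappa^2)z^2+12\kappa^3z+8\kappa^2\mu^2-16\mu^4}{192pqY^3}-\frac{\kappa}{24pq},\\
\hat a_1&=\frac{\zeta^3+24q\zeta}{384q\hat Y^3}-\frac1{48q},
\end{aligned}
\end{equation}
with limiting values when $q=0$; compare \cite{D21,D25}.

For a series $\sum f_s$ put $r_n(f)=f-\sum_{s<n}f_s$. We say that $f$ \emph{has the expansion $\sum f_s$ at scale $R$} if
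\[
|f_n|+|r_n(f)|\le C\,n!\,(C/R)^n\qquad(n=0,1,2,\dots).
\]
Such expansions may be multiplied and exponentiated, because $\sum_kk!(n-k)!\le3\,n!$ and
\begin{equation}\label{prod}
r_n(fg)=r_n(f)g+\sum_{k<n}f_k\,r_{n-k}(g).
\end{equation}

\begin{lemma}\label{boot}
Let $\mathcal P$ be a path to $t=+\infty$ in the $x$ plane that is eventually horizontal. Suppose that $Y$ and $\psi$ are analytic and $|Y|\ge cR$ in its $\epsilon$-neighbourhood, and that $\int|\psi Y\,dx|\le C/R$ on each translate of $\mathcal P$ in this neighbourhood. Then $|a_n|\le n!(C/R)^n$ on $\mathcal P$. Suppose further that $a^\pm$ is a solution of \eqref{ampeq}, bounded by $C$ in the neighbourhood, with $a^\pm\to1$ and $\dot a^\pm\to0$ at infinity. Then on $\mathcal P$ it has the expansion $\sum(\pm1)^sa_s$ at scale $R$, and so has $R\dot a^\pm$ with the differentiated series.
\end{lemma}

\begin{proof}
Let $\|f\|_r$ be the supremum of $|f|$ in the $r$-neighbourhood of $\mathcal P$. By Cauchy's estimate,
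\[
\|Tf\|_r\le\frac CR\Bigl(\frac1{r_1-r}+1\Bigr)\|f\|_{r_1}\qquad(r<r_1\le\epsilon).
\]
Taking $n$ steps of size $\epsilon/(2n)$ gives $\|T^nf\|_{\epsilon/2}\le n!(C/R)^n\|f\|_\epsilon$. With $f=1$ this bounds $a_n$. Integrating \eqref{ampeq} from infinity gives $a^\pm=1\pm Ta^\pm$, so the remainder after $n$ terms is exactly $(\pm T)^na^\pm$. One more Cauchy estimate handles the derivative.
\end{proof}

Apply this, with and without hats, to horizontal half-lines, taking for $R$ the value of $\sigma$ at the endpoint. Lemmas~\ref{est} and~\ref{bdd} supply the hypotheses, and we obtain the following.

\begin{theorem}\label{LG}
There is $\sigma_1\ge1$, depending only on $\delta$, such that at the points of $\Gamma_+\cup\Gamma_-$ with $\sigma\ge\sigma_1$ the functions $a^\pm,\hat a^\pm,\hat b^\pm$ have the expansions $\sum(\pm1)^sa_s$, $\sum(\pm1)^s\hat a_s$, $\sum(\pm1)^s\hat b_s$ at scale $\sigma$. The bounds for the coefficients hold in $N_\pm(1)$ for all values of $\sigma$.
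\end{theorem}

\section{Parabolic cylinder function expansions}\label{sec4}

Define $\Lambda$ and $G$ by
\[
\ln\Gamma(p+\tfrac12)=p\ln p-p+\tfrac12\ln2\pi+\Lambda(p),\qquad
G(p)=\frac{\Gamma(p+\frac12)^{1/2}}{(2\pi)^{1/4}}=e^{\{p\ln p-p+\Lambda(p)\}/2}.
\]
For $|\arg p|\le\pi-\delta$ and $|p|\ge c$, the function $\Lambda(p)$ has Stirling's expansion $-1/(24p)+\cdots$, in odd powers of $1/p$, at scale $|p|$. This follows from \cite[\S5.11(ii)]{DLMF} and the duplication formula. Hence $e^{\pm\Lambda(p)/2}$ has an expansion $\sum(\pm1)^sg_s$ at scale $|p|$, where $g_s$ is a constant multiple of $p^{-s}$. Put
\begin{equation}\label{AB}
A_s=\sum_{j+k+l=2s}(-1)^lg_ja_k\hat b_l,\qquad
B_s=\frac1Y\sum_{j+k+l=2s+1}(-1)^lg_ja_k\hat a_l .
\end{equation}
Thus $A_0=1$ and $YB_0=a_1-\hat a_1-1/(48p)$. Our main result is the following.

\begin{theorem}\label{main}
Assume H and $(\kappa,\mu)\ne(0,0)$. Let $\zeta\sim(2z)^{1/2}$ be the solution of \eqref{explicit} with $\gamma=0$. Then $\zeta$, $A_s$ and $B_s$ continue analytically from large $z$ to the whole of $S$, and $\zeta$ is univalent there. There are analytic functions $\cA$ and $\cB$ in $S$ such that, with $(d\zeta/dz)^{-1/2}\sim(2z)^{1/4}$ and
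\[
\cL[V]=\Bigl(\frac{d\zeta}{dz}\Bigr)^{-1/2}\Bigl\{\cA\,V+\cB\,z\frac{dV}{dz}\Bigr\},
\]
we have
\begin{align}
W_{\kappa,\mu}(z)&=G(p)\,\cL[U(q,\zeta)],\label{idW}\\
\bM_{\kappa,\mu}(z)&=\frac1{\sqrt{2\pi}\,G(p)}\,\cL[U(q,-\zeta)],\label{idM}\\
W_{-\kappa,\mu}(ze^{\pm\pi i})&=\frac{e^{\pm(1-2p)\pi i/4}}{G(p)}\,\cL[U(-q,\pm i\zeta)].\label{idV}
\end{align}
There is a constant $C$, depending only on $\delta$, such that for all $n\ge0$ and all $z\in S$ with $\rho\ge C$,
\begin{equation}\label{bounds}
\Bigl|\cA-\sum_{s=0}^{n-1}A_s\Bigr|\le C\,(2n)!\Bigl(\frac C\rho\Bigr)^{2n},\qquad
\sigma\Bigl|\cB-\sum_{s=0}^{n-1}B_s\Bigr|\le C\,(2n+1)!\Bigl(\frac C\rho\Bigr)^{2n+1}.
\end{equation}
\end{theorem}

With the choice \eqref{phi} the constant is absolute. Taking $2n$ close to $\rho/C$ makes both right sides $O(e^{-c\rho})$.

\begin{proof}
In Steps 1--6 we have $\mu\ne0$, and $\zeta$ is the function of Lemma~\ref{map}.

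\emph{Step 1: the identities.}
The functions $U(q,\zeta)$ and $U(-q,-i\zeta)$ are independent for every $q$. So there is a unique linear map from the solutions of Weber's equation to those of \eqref{whit} that acts on these two as $\cL$ is required to in \eqref{idW} and \eqref{idV}. Comparing \eqref{Wconn} with \eqref{Uconn}, lower signs taken, shows that it also satisfies \eqref{idM}. The upper signs then give the other case of \eqref{idV} when $1/\Gamma(q+\frac12)\ne0$, and hence always, by continuity. Since $\zeta'\neq0$, Cramer's rule gives unique analytic $\cA,\cB$ for which $\cL$ is this map.

\emph{Step 2: values on the boundary.}
Let $t\to+\infty$ on $\Gamma_\pm$, and use \eqref{Winf}--\eqref{Uconn} and \eqref{zinf}. The ratio of the left side of \eqref{idV} (with the sign used in \eqref{amp}) to its right side with $\cA=1$, $\cB=0$ tends to $e^{\Delta}$, where
\[
\Delta=\tfrac12\Lambda(p)-\gamma .
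\]
For \eqref{idM} the corresponding limit is $e^{-\Delta}$. Hence these two identities read $\cA\hat a^\pm\pm Y\cB\hat b^\pm=e^{\pm\Delta}a^\pm$. By \eqref{wr}, on both boundary lines
\begin{equation}\label{bdry}
\cA=\tfrac12\bigl(e^{\Delta}a^+\hat b^-+e^{-\Delta}a^-\hat b^+\bigr),\qquad
Y\cB=\tfrac12\bigl(e^{\Delta}a^+\hat a^--e^{-\Delta}a^-\hat a^+\bigr).
\end{equation}

\emph{Step 3: the maximum principle.}
For a solution $V$ of Weber's equation put $V_0=\zeta'^{-1/2}V$ and $V_1=\zeta'^{1/2}dV/d\zeta$. The corresponding solution of \eqref{Q} is $v=\cA V_0+\cB V_1$, and
\begin{equation}\label{sys}
V_0'=-\lambda V_0+V_1,\qquad V_1'=QV_0+\lambda V_1,\qquad\lambda=\frac{\zeta''}{2\zeta'} .
\end{equation}
This system has trace zero. Since $\zeta$ is univalent in a disc of radius $2\epsilon$ about each point of $S$, Bieberbach's inequality gives $|\lambda|\le C$.

For fixed parameters, $\cA$ and $\cB$ are $O(e^{k|t|})$ in $S$ for some $k$. As $t\to-\infty$ this holds because \eqref{Q} and \eqref{sys} have bounded coefficients. As $t\to+\infty$ with $\pm(\arg z-\phi)\ge0$, apply Cramer's rule to the pair $U(q,\zeta)$, $U(-q,\mp i\zeta)$. By \eqref{Winf}, \eqref{Uinf} and \eqref{zinf}, the exponential factors cancel up to powers of $z$.

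By the Phragm\'en--Lindel\"of principle, an analytic function with this growth in $S$, or in a half-strip $S\cap\{t\ge t_1\}$, is bounded by its supremum on the boundary. We shall use it with the weights
\[
\Sigma=\bigl(|\mu|^{1/4}+|\kappa|^{1/8}\tilde z^{1/8}+\tilde z^{1/4}\bigr)^4,\qquad
\Pi=\bigl(\Sigma^{-1/4}+|p|^{-1/4}\bigr)^{-4},\qquad\tilde z=ze^{-i\phi}.
\]
The terms in each bracket have arguments in $[-\frac14\pi,\frac14\pi]$. So the weights are analytic in $S$, with $|\Sigma|\asymp\sigma$ and $|\Pi|\asymp\rho$.

\emph{Step 4: $\gamma=0$.}
Replace $(\kappa,\mu,z)$ by $(u\kappa,u\mu,uz)$, where $u>0$, and denote the resulting coefficient functions by $\cA_u,\cB_u$. This multiplies $\zeta$ by $u^{1/2}$ and $\gamma$ by $u$. It multiplies $a_s,\hat a_s,\hat b_s,g_s$ by $u^{-s}$. As $u\to\infty$, Theorem~\ref{LG} and \eqref{bdry} give
\[
u^2Q\,\cB_u^2=\sinh^2(u\gamma)+O\bigl(u^{-1}\cosh^2(u\Re\gamma)\bigr)
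\]
uniformly on $\Gamma_\pm$, and hence in $S$ by Step 3. At a zero of $Q$ the left side vanishes. Therefore $\sinh^2(u\Re\gamma)+\sin^2(u\Im\gamma)=o(\cosh^2(u\Re\gamma))$, which forces $\gamma=0$.

Now multiply out the expansions in \eqref{bdry}. The odd terms cancel in $\cA$ and the even terms in $Y\cB$. This proves \eqref{bounds} at the points of $\Gamma_\pm$ with $\rho\ge\sigma_1$.

\emph{Step 5: the coefficients.}
Suppose that $A_0,\dots,A_{n-1}$ are known to be bounded and analytic in $S$. As $u\to\infty$,
\[
u^{2n}\Bigl(\cA_u-\sum_{s<n}u^{-2s}A_s\Bigr)\to A_n
\]
uniformly on $\Gamma_\pm$. By Step 3 the left side is uniformly Cauchy in $S$. Its limit is a bounded analytic continuation of $A_n$. The same induction, with $u^{2n+2}\Sigma(\cB_u-\sum_{s<n}u^{-2s-2}B_s)$, continues $\Sigma B_n$. Apply Step 3 to $\Pi^{2s}A_s$ and $\Sigma\Pi^{2s+1}B_s$. We obtain, throughout $S$ and for all $\rho$,
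\begin{equation}\label{cb}
|A_s|\le C(2s)!(C/\rho)^{2s},\qquad\sigma|B_s|\le C(2s+1)!(C/\rho)^{2s+1}.
\end{equation}

\emph{Step 6: the remainders.}
We may assume $|\kappa|+|\mu|\ge\sigma_1$. If $|\mu|\ge\sigma_1$, then \eqref{bounds} holds on the whole boundary. It follows in $S$ on applying Step 3 to the two remainders multiplied by $\Pi^{2n}$ and $\Sigma\Pi^{2n+1}$ respectively.

If $|\mu|<\sigma_1$, use the half-strip $\sigma\ge\sigma_1$ in the same way. On its vertical side $\rho=\sigma=\sigma_1$, so by \eqref{cb} it is enough to show that $|\cA|+|\cB|\le C$ there. Normalize the two Weber solutions in \eqref{amp} so that at the upper corner $(V_0,V_1)=(Y^{-1/2}\hat a^\pm,\pm Y^{1/2}\hat b^\pm)$. These vectors are bounded, and their determinant has modulus $2$. By Step 2 and Lemma~\ref{bdd}, the corresponding values of $(v,v')$ are also bounded at the corner. The vertical side has length $2\pi$, and on it \eqref{Q} and \eqref{sys} have coefficients bounded by $C$. Gronwall's inequality and Cramer's rule give the required bound.

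\emph{Step 7: $\mu=0$.}
Let $\mu\to0$ with $\alpha$ fixed. For large $z$, equation \eqref{explicit} and the implicit function theorem show that $\zeta$ converges, and so do $A_s$ and $B_s$. The functions $\zeta$ are univalent, and the coefficients are locally bounded by \eqref{cb} and Theorem~\ref{LG}. By Koebe's distortion theorem and Vitali's theorem, all of them converge locally uniformly in a neighbourhood of $S$, and the limit of $\zeta$ is univalent. The identities and bounds pass to the limit.
\end{proof}

\subsection{Sharpness and computable bounds}

The error of the one-term approximation, $\cA\approx1$ and $\cB\approx0$, is of exact order $1/\rho$ for all parameters and on every circle.

\begin{theorem}\label{sharp}
Assume H. For every $r>0$ such that $\rho\ge C$ when $|z|=r$,
\[
\max\{\sigma|\cB|:\ z\in S,\ |z|=r\}\asymp1/\rho .
\]
\end{theorem}

\begin{proof}
By \eqref{bounds} with $n=0,1$, it is enough to bound $\max\rho\sigma|B_0|$ below, and we may take $\mu\ne0$. Suppose that this maximum tends to $0$ along a sequence. It is invariant under scaling, so we may assume $\sigma=1$ on the arc $|z|=r$. Translate $x$ so that the strips and arcs coincide. After passing to a subsequence, $Q$ converges, and one of three cases occurs on the arc.

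(i) $\rho\to0$. Then $\rho\asymp|p|$. On $\Gamma_+$ we have $YB_0=-1/(48p)+O(1)$, so $\rho\sigma|B_0|\ge c$, a contradiction.

(ii) $\rho$ is bounded below and $\sigma-|\mu|\to0$. Then $|\mu|\to1$ and $t_0-t\to\infty$. By \eqref{D}, the value of $YB_0$ on $\Gamma_+$ differs by $o(1)$ from its limit at $z=0$. By \eqref{a1} this limit is $(3\mu+2\kappa)/(48\mu p)$. Its modulus is at least $c$, since $|\beta-\alpha|\le\pi-\delta$. This is again a contradiction.

(iii) $\rho$ and $\sigma-|\mu|$ are both bounded below. By \eqref{cb} and Vitali's theorem, $B_0\to0$ locally uniformly inside $S$. In terms of the Schwarzian derivative,
\[
2QB_0'+Q'B_0=Q(\psi-\hat\psi)=\tfrac12\{\zeta,x\},
\]
so $\{\zeta,x\}\to0$. Let $\tilde\zeta$ be the affine function of $\zeta$ with value $0$ and derivative $1$ at the centre of the arc. A subsequence of these univalent functions converges, and the limit is a M\"obius function of $x$. Now $Q/\tilde\zeta'^2$ is a polynomial of degree at most two in $\tilde\zeta$, and this persists in the limit. So the limit of $Q$ is rational in $x$. But it has the form $c_0+c_1e^x+c_2e^{2x}$ with $(c_1,c_2)\ne(0,0)$, which is impossible.
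\end{proof}

For $\mu\ne0$ the proof of Theorem~\ref{main} also yields computable bounds. By Step 3 it is enough to bound the remainders on $\Gamma_\pm$. There \eqref{bdry} and \eqref{prod} express them through the remainders of Stirling's series and of the amplitudes. Let $e$ be the remainder of $a^\pm$ after $n\ge1$ terms, and let $\mathcal V_n=\int|da_n|$ over the boundary line. Then $\ddot e\pm2\dot e=f$, where $|f|\le|\psi e|+2|\dot a_n|$. Both $e$ and $\dot e$ vanish at the right end, and for $a^-$ the derivative $\dot e$ also vanishes at the left end. Integrating from these ends gives
\[
|e|,\ |\dot e|\le\int|f\,d\xi|\le2\mathcal V_1\sup|e|+2\mathcal V_n .
\]
So both are at most $2\mathcal V_n/(1-2\mathcal V_1)$ when $\mathcal V_1<\frac12$. The same holds with hats, and in both cases $\mathcal V_1\le C/|\mu|$.

\section{Bessel function expansions}\label{sec5}

It remains to treat the case where both $\mu/\kappa$ and $z/\kappa$ are small. By symmetry we take $\Re\kappa\ge0$, and it is convenient to work with the parameter $-\kappa$. Put $Q_*=\mu^2+\kappa z+\frac14z^2$. We need a variable $\hat z$, analytic at $z=0$, such that
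\begin{equation}\label{zhat}
(\mu^2+\kappa\hat z)\Bigl(\frac{d\hat z}{\hat z}\Bigr)^2=Q_*\Bigl(\frac{dz}{z}\Bigr)^2 .
\end{equation}
By homogeneity take $\kappa=1$. Let $z_0=z+\frac14z^2$. Then $dz/z=\{1-z_0h(z_0)\}dz_0/z_0$, where $h$ is analytic near $0$. Equation \eqref{zhat} follows by differentiation from
\[
\int_{z_0}^{\hat z}(\mu^2+\tau)^{1/2}\frac{d\tau}{\tau}=-\int_{-\mu^2}^{z_0}(\mu^2+\tau)^{1/2}h(\tau)\,d\tau .
\]
On setting $\hat z=z_0e^{Q_*\nu}$ and dividing by $Q_*^{3/2}$, this becomes
\[
\int_0^\nu\Bigl\{1+z_0\frac{e^{Q_*\theta}-1}{Q_*}\Bigr\}^{1/2}d\theta=-\int_0^1\theta^{1/2}h(\theta Q_*-\mu^2)\,d\theta .
\]
The implicit function theorem gives a solution $\nu$ that is analytic near $z=\mu=0$. Thus for general $\kappa$ the ratio $\hat z/z$ is analytic in $(z/\kappa,\mu/\kappa)$ near $(0,0)$, and equals $1$ there. Put $\omega=2(\kappa\hat z)^{1/2}$.

\begin{theorem}\label{bessel}
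There are absolute constants $\eta,C>0$ with the following property. Let $\Re\kappa\ge0$, $|\kappa|\ge C$ and $|\mu|\le\eta|\kappa|$. Then there are analytic functions $\cA_*,\cB_*$ in the disc $|z|\le\eta|\kappa|$ such that, with
\[
\cL_*[Z]=\Bigl(\hat z\,\frac{dz}{d\hat z}\Bigr)^{1/2}\Bigl\{\cA_*Z+\cB_*\,z\frac{dZ}{dz}\Bigr\},
\]
we have for all values of $\arg z$
\begin{align}
\bM_{-\kappa,\pm\mu}(z)&=\frac{G(\kappa\mp\mu)}{G(\kappa\pm\mu)}\,\cL_*[I_{\pm2\mu}(\omega)],\label{idI}\\
W_{-\kappa,\mu}(z)&=\frac{\sqrt{2/\pi}}{G(\kappa+\mu)G(\kappa-\mu)}\,\cL_*[K_{2\mu}(\omega)].\label{idK}
\end{align}
In this disc, $\cA_*$ and $\kappa\cB_*$ have expansions at scale $|\kappa|$, with leading terms $1$ and $0$. Their terms of index $s$ are analytic in $z$ and positively homogeneous of degree $-s$ in $(\kappa,\mu,z)$.
\end{theorem}

\begin{proof}
First let $2\mu$ not be an integer, and define $\cA_*,\cB_*$ by the two equations \eqref{idI}. In Cramer's rule the factors $z^{\pm\mu}$ cancel, so these functions are analytic at $z=0$. Equation \eqref{idK} follows from \cite[Eqs.~10.27.4 and 13.14.33]{DLMF}, which give $K_{2\mu}=\pi(I_{-2\mu}-I_{2\mu})/(2\sin2\pi\mu)$ and
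\[
W_{-\kappa,\mu}=\frac{\pi}{\sin2\pi\mu}\Bigl\{\frac{\bM_{-\kappa,-\mu}}{\Gamma(\kappa+\mu+\frac12)}-\frac{\bM_{-\kappa,\mu}}{\Gamma(\kappa-\mu+\frac12)}\Bigr\}.
\]

Fix a small $r>0$, and then $\eta$ much smaller than $r$. On the Riemann surface over the annulus $10^{-2}r\le|z/\kappa|\le10^2r$, let $Y_*=Q_*^{1/2}$ and $\hat Y_*=(\mu^2+\kappa\hat z)^{1/2}$ be the roots close to $(\kappa z)^{1/2}$. The form $Y_*dz/z=\hat Y_*d\hat z/\hat z$ has a unique primitive that changes sign under a circuit of the origin. With $k=(\kappa^2-\mu^2)^{1/2}$ close to $\kappa$, and principal logarithms, it is
\begin{equation}\label{xiB}
\xi=Y_*+\kappa\ln\frac{Y_*+\frac12z+\kappa}{k}-\mu\ln\frac{2\mu Y_*+\kappa z+2\mu^2}{kz}
=2\hat Y_*-\mu\ln\frac{\hat Y_*+\mu}{\hat Y_*-\mu}.
\end{equation}
In the annulus, $\xi$ and its derivative are as close as we please, in ratio, to $2(\kappa z)^{1/2}$ and its derivative. Define amplitudes $a,\hat a,\hat b$ and a constant $\Theta$ by
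\begin{gather*}
W_{-\kappa,\mu}(z)=\frac{\Theta\,(z/2Y_*)^{1/2}e^{-\xi}a}{G(\kappa+\mu)G(\kappa-\mu)},\\
K_{2\mu}(\omega)=\tfrac12\sqrt\pi\,\hat Y_*^{-1/2}e^{-\xi}\hat a,\qquad
\frac{dK_{2\mu}(\omega)}{d\xi}=-\tfrac12\sqrt\pi\,\hat Y_*^{-1/2}e^{-\xi}\hat b,
\end{gather*}
where $a\to1$ as $z\to+\infty$. By \cite[Eq.~10.40.2]{DLMF}, $\hat a$ and $\hat b$ tend to $1$ as $\hat z\to\infty$ with $|\arg\omega|<\frac32\pi$. Letting $z\to+\infty$ in the first form of \eqref{xiB} gives
\[
\Theta=\exp\{\tfrac12\Lambda(\kappa+\mu)+\tfrac12\Lambda(\kappa-\mu)\}.
\]
The amplitudes $a$ and $\hat a$ satisfy \eqref{ampeq} with the lower sign, $\psi$ being formed from $Q_*$ and from $\hat Y_*^2$ respectively. In both cases $\psi=O(\xi^{-2})$ on the paths used below.

We bound these amplitudes by \eqref{volt}. On rays close to the positive axis with $|z|\ge\frac12r|\kappa|$ we have $\Re Y_*>0$, so $a=1+O(1/\kappa)$ there. Next put $R=2r^{1/2}|\kappa|$, and consider a point with $\frac12R\le|\xi|\le2R$ and $|\arg\xi|\le\frac54\pi$. Move vertically, upwards if $\arg\xi\ge0$ and downwards otherwise, until $|\Im\xi|=2R$. Then move horizontally to $\Re\xi=5R$, vertically to the image of the positive $z$ axis, and along that axis to infinity. The first three segments lie over the annulus, and $\Re\xi$ is nondecreasing throughout. So again $a=1+O(1/\kappa)$. For $\hat a$, from any point with $|\xi|\ge\frac12R$ and $|\arg\xi|\le\frac54\pi$, move vertically in the same way to height $2|\xi|$ and then horizontally to $+\infty$. This gives $\hat a=1+O(1/\kappa)$.

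Lemma~\ref{boot} now applies, with a small fixed $\epsilon$. For $a$ the path runs along the arc $|z|=r|\kappa|$ to the positive axis and then to infinity. For $\hat a$ it is a ray in the $\hat z$ plane. Hence $a$, $\hat a$ and $\hat b$ have expansions at scale $|\kappa|$, with leading term $1$ and homogeneous terms, for $|z|=r|\kappa|$ and $|\arg(\kappa z)|\le2\pi$. The constant $\Theta$ has such an expansion too.

Let $0\le\arg(\kappa z)\le2\pi$, and let $\flat$ denote evaluation at $ze^{-2\pi i}$. Since $\cA_*,\cB_*$ are single-valued and $Y_*^\flat=-Y_*$, equation \eqref{idK} gives
\[
\cA_*\hat a-Y_*\cB_*\hat b=\Theta a,\qquad\cA_*\hat a^\flat+Y_*\cB_*\hat b^\flat=\Theta a^\flat .
\]
The Wronskian $\hat a\hat b^\flat+\hat a^\flat\hat b$ equals its limit $2$ at infinity. Therefore
\begin{equation}\label{circ}
\cA_*=\tfrac12\Theta\,(a\hat b^\flat+a^\flat\hat b),\qquad Y_*\cB_*=\tfrac12\Theta\,(a^\flat\hat a-a\hat a^\flat).
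\end{equation}
This gives the asserted expansions on the circle $|z|=r|\kappa|$. Cauchy's integral formula, applied to the terms and to the remainders, gives them for $|z|\le\frac12r|\kappa|$. Finally, \eqref{circ} is continuous in $\mu$, so integer values of $2\mu$ follow by passing to the limit.
\end{proof}

If $|\mu|\ge\eta|\kappa|$ or $|z|\ge\eta|\kappa|$, then $\rho\ge c(|\kappa|+|\mu|)$ by \eqref{rho}. Otherwise Theorem~\ref{bessel} applies. With the choice \eqref{phi} we therefore reach the following conclusion.

\begin{corollary}
There is an absolute constant $C$ with the following property. For all complex $\kappa,\mu$ with $|\kappa|+|\mu|\ge C$ and all $z\ne0$, after the symmetries of \eqref{whit} and a choice of sheet, either Theorem~\ref{main} or Theorem~\ref{bessel} represents the Whittaker functions with coefficient functions whose remainders of order $n$ are at most
\[
C^{n+1}n!\,(|\kappa|+|\mu|)^{-n}\qquad(n=0,1,2,\dots).
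\]
Here $\cB$ and $\cB_*$ are weighted by $\sigma$ and $|\kappa|$ respectively. With $n$ proportional to $|\kappa|+|\mu|$, these remainders are exponentially small in $|\kappa|+|\mu|$.
\end{corollary}

\end{document}
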